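\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varpi}
\newcommand{\val}{\operatorname{val}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}

\title[Commutators over the $p$-adic integers]{Commutators in special linear
groups and Chevalley groups over the $p$-adic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
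We prove Shalev's conjecture that every element of $SL_n(\bZ_p)$ is a
commutator unless $n=2$ and $p\leq 3$. The proof uses the fixed points of the
center on the adjoint quotient, taken over the rings $\bZ/p^j$. We also show
that for $p>89$ every element of $G(\bZ_p)$ is a commutator, for all simply
connected Chevalley groups $G$ regardless of their rank, and we give a condition
under which $G(\bZ_p)$ is the square of a conjugacy class.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Two cyclic matrices over a field are conjugate as soon as they have the same
characteristic polynomial. To write $g\in SL_n$ as a commutator
$bab^{-1}a^{-1}$, one may therefore look for a matrix $a$ such that $a$ and $ga$
are cyclic with equal characteristic polynomials, and correct the determinants
afterwards. If $g$ is a scalar of order $m$, this asks for the characteristic
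polynomial of $a$ to be a polynomial in $T^m$. R.~C.~Thompson \cite{T} proved
that every element of $SL_n(\bF_q)$ is a commutator unless $n=2$ and $q\leq 3$.
The corresponding statement for all nonabelian finite simple groups is Ore's
conjecture. It was proved by Ellers and Gordeev \cite{EG} for groups of Lie type
over fields with more than $8$ elements, and by Liebeck, O'Brien, Shalev and
Tiep \cite{LOST} in general.

\medbreak

In \cite{Sh} A.~Shalev conjectures that Thompson's theorem holds over the
$p$-adic integers: every element of $SL_n(\bZ_p)$ should be a commutator,
provided that $p>3$ if $n=2$. The main purpose of this paper is to prove this
conjecture for all $n$ and all $p$ (Theorem \ref{t:main} and Corollary
\ref{c:shalev}). The closest earlier work known to us is that of Avni, Gelander,
Kassabov and Shalev \cite{AGKS}, which concerns primes that are large in terms
of the rank. It covers, in particular, the elements of $SL_n(\bZ_p)$ that are
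not scalar modulo $p$ when $p>n+1$, and all of $PSL_n(\bZ_p)$ when $n$ is a
proper divisor of $p-1$. The additive analogue of the conjecture was treated by
Stasinski \cite{St}. One cannot simply lift Thompson's theorem by Hensel's
lemma, because the commutator map is not smooth at any commuting pair. When $p$
divides $n$ there is a further difficulty: a matrix can be scalar modulo $p^j$
without being congruent modulo $p^j$ to a central element of $SL_n(\bZ_p)$.

\medbreak

Our starting point is an idea of Boyarchenko and Sabitova \cite[\S4]{BS}. For a
central element $x$ of a simply connected complex group, they study the regular
elements $u$ that are conjugate to $xu$ by passing to the adjoint quotient.
There $x$ acts diagonally, and its fixed locus is a coordinate subspace. We
apply this to a matrix $g$ which is central only modulo $p^j$. We show that a
suitable fixed point over $\bZ/p^j$ is the common image of two regular elements
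$a$ and $ga$. Over $\bZ/p^j$ the fixed locus can be larger than the coordinate
subspace, and the additional directions allow us to treat the primes dividing
$n$. Section \ref{s:notation} contains preliminaries, and the main theorem is
stated in Section \ref{s:main}. The fixed points are chosen in Section
\ref{s:fixed}, and the matrices $a$ are constructed in Section \ref{s:matrices}.
The argument does not use Thompson's theorem.

\medbreak

Section \ref{s:chevalley} deals with the other simply connected Chevalley
groups. We combine the result for $SL_n$ with the Gauss decomposition method of
Ellers and Gordeev, and obtain a $p$-adic version of their theorem, again with a
bound on the residue field that is independent of the rank (Theorem
\ref{t:chev}). Finally, a single regular element which serves for all central
$x$ at once, as in \cite[\S5]{BS}, yields a conjugacy class whose square is the
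whole group when enough roots of unity are present (Theorem \ref{t:square}).
Outside type $A$ we leave the small residue fields open.


\section{Preliminaries and notation}\label{s:notation}

\subsection{The base ring $R$}
Let $R$ be a complete discrete valuation ring with uniformizer $\pi$, valuation
$\val$ (so $\val\pi=1$), and finite residue field $k$ of order $q$ and
characteristic $p$. The example to think of is $R=\bZ_p$, $\pi=p$. A bar denotes
reduction modulo $\pi$, and $k^{a}$ is an algebraic closure of $k$. We write
$R[T]_{<d}$ for the module of polynomials of degree less than $d$.

We put $[b,a]=bab^{-1}a^{-1}$. An element of a group is a commutator if and only
if it has the form $y_1y_2^{-1}$ with $y_1$ and $y_2$ conjugate.

\subsection{Regular matrices}
Fix $n\geq2$. For $a\in M_n(R)$ put $\chi_a(T)=\det(T-a)$. We call $a$
{\em regular} if $\bar a$ is cyclic, that is, if $\tau-\bar a$ has rank at least
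$n-1$ for all $\tau\in k^a$. Unlike in \cite{BS}, no semisimplicity is required.
By Nakayama's lemma, a regular matrix has a vector $w$ such that
$w,aw,\dotsc,a^{n-1}w$ is a basis of $R^n$. Hence two regular matrices with the
same characteristic polynomial are conjugate under $GL_n(R)$.

\subsection{The norm group $\cN_f$}
Let $f\in R[T]$ be monic. For $u\in R[T]$ let $N_f(u)$ be the determinant of
multiplication by $u$ on $R[T]/(f)$. Then $\det u(a)=N_f(u)$ for every matrix
$a$ with $\chi_a=f$. The values of $N_f$ which are units form a subgroup
$\cN_f\subseteq R^\times$.

\begin{lem}\label{l:norm}
\begin{enumerate}[$(a)$]
\item If $f=(T-t)f_1$ with $t\in R$, then $f_1^2\equiv f'(t)f_1\pmod f$ and
$N_f(1+cf_1)=1+cf'(t)$ for all $c\in R$. Thus $\cN_f$ contains every unit in
$1+f'(t)R$.
\item If $\bar f$ has an irreducible factor of odd multiplicity, then
$-1\in\cN_f$.
\end{enumerate}
\end{lem}

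\begin{proof}
(a) We have $uf_1\equiv u(t)f_1\pmod f$ for all $u$, and $f_1(t)=f'(t)$. So
multiplication by $f_1$ has rank one and trace $f'(t)$.

(b) Let $\nu$ be the multiplicity and $E$ the corresponding local factor of
$R[T]/(f)$. By Hensel's lemma, $E$ contains the unramified extension $R'$ of $R$
with the same residue field as $E$, and $E$ is free of rank $\nu$ over $R'$. The
norm map $R'^{\times}\to R^\times$ is surjective. Hence $\cN_f$ contains all
$\nu$-th powers in $R^\times$.
\end{proof}

\subsection{The level of a matrix}\label{ss:level}
Let $g\in SL_n(R)$ be non-scalar. Its {\em level} is the largest $j\geq0$ such
that $g$ is scalar modulo $\pi^j$. If $j\geq1$, we choose $\la\in R^\times$ with
$g\equiv\la\pmod{\pi^j}$. Then $\la^n\equiv1\pmod{\pi^j}$. We denote by $m$ the
order of $\la$ in $(R/\pi^j)^\times$, and put $r=n/m$. The order $m'$ of
$\bar\la$ is the prime-to-$p$ part of $m$.

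The adjoint quotient of $GL_n$ is the space of characteristic polynomials, and a
scalar acts on it by rescaling the coefficients. Accordingly, we call a
polynomial $f=\sum c_iT^i\in R[T]$ {\em $\la$-invariant} if
\[
f(\la T)\equiv f(T)\pmod{\pi^j},
\]
that is, if $(\la^i-1)c_i\in\pi^jR$ for all $i$. These are the equations of the
fixed locus in \cite[\S4.4]{BS}, read over $R/\pi^j$. Every polynomial in $T^m$
is $\la$-invariant.


\section{The main theorem}\label{s:main}

In this section we state the main result (Theorem \ref{t:main}), formulate a
sharper version which is needed in Section \ref{s:chevalley} (Theorem
\ref{t:precise}), and reduce its proof to the case of non-scalar matrices.

\subsection{Statement}

\begin{thm}\label{t:main}
Let $n\geq2$, and assume that $q>3$ if $n=2$. Suppose that $p$ is odd, or $n$ is
odd, or $R=\bZ_2$. Then every element of $SL_n(R)$ is a commutator of two
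elements of $SL_n(R)$.
\end{thm}

\begin{cor}\label{c:shalev}
Every element of $SL_n(\bZ_p)$ is a commutator if and only if
$(n,p)\neq(2,2),(2,3)$. For $n\geq3$, every element of $SL_n(\widehat{\bZ})$,
and of every finite quotient of $SL_n(\bZ)$, is a commutator.
\end{cor}

\begin{proof}
The groups $SL_2(\bF_2)$ and $SL_2(\bF_3)$ are not perfect, and Theorem
\ref{t:main} covers all other pairs $(n,p)$. For $n\geq3$, every finite quotient
of $SL_n(\bZ)$ is a quotient of $SL_n(\widehat{\bZ})=\prod_pSL_n(\bZ_p)$, by the
congruence subgroup property \cite{BLS}.
\end{proof}

\begin{rem}
Some restriction is necessary when $p=2$. Suppose $[b,a]=-1$ in $SL_2(R)$. Then
$a$ and $b$ have trace zero (if $2\neq0$ in $R$), so $a^2=b^2=-1$ and $ab=-ba$.
This is impossible in the ring of integers of an extension of $\bQ_2$ of odd
degree, since such an extension does not split Hamilton's quaternions.
\end{rem}

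\subsection{A more precise version}

\begin{thm}\label{t:precise}
Under the hypotheses of Theorem $\ref{t:main}$, every $g\in SL_n(R)$ can be
written as $y_1y_2^{-1}$, where $y_1$ and $y_2$ are conjugate elements of the
group $SL_n(R)$. If $p$ is odd and $s\in R^\times$ is given with
$\bar s^2\neq1$, we can arrange in addition that one of the following holds:
\begin{enumerate}[$(i)$]
\item the eigenvalues of $\bar y_1$ are $\bar s,\bar s^{-1},1,\dotsc,1$;
\item $\bar g$ is a scalar of order $m'$, and $\bar y_1^{\,2m'}$ is unipotent.
\end{enumerate}
\end{thm}

\begin{lem}\label{l:nonscalar}
It suffices to prove Theorem $\ref{t:precise}$ for non-scalar $g$.
\end{lem}

\begin{proof}
A scalar $g$ is the limit of the non-scalar matrices $g(1+\pi^NE_{12})$,
$N\geq1$, which have the same reduction as $g$. Choose $y_1$, $y_2$ and a
conjugating element for each $N$. Since $SL_n(R)$ is compact, these triples have
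a convergent subsequence. Its reductions are eventually constant, so the limit
has the required properties.
\end{proof}


\section{Fixed points on the adjoint quotient}\label{s:fixed}

Here we deduce Theorem \ref{t:precise} from a statement about characteristic
polynomials (Proposition \ref{p:lift}). Throughout this section and the next,
$g\in SL_n(R)$ is non-scalar, and we use the notation of \S\ref{ss:level}.

\subsection{Lifting fixed points}

\begin{prop}\label{p:lift}
Let $f\in R[T]$ be monic of degree $n$, with $f(0)\in R^\times$ and with a root
$t\in R$. Assume one of the following:
\begin{enumerate}[$(a)$]
\item $j=0$ and $f'(t)\in R^\times$;
\item $j\geq1$, the polynomial $f$ is $\la$-invariant, and either
$f'(t)\in R^\times$ or $\val f(\la t)=j$.
\end{enumerate}
Then there is $a\in GL_n(R)$ such that $a$ and $ga$ are regular and
$\chi_a=\chi_{ga}=f$.
\end{prop}

This is proved in Section \ref{s:matrices}. Given such an $a$, we have
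$\det a=(-1)^nf(0)$, and $g=[b_0,a]$ for some $b_0\in GL_n(R)$. We may replace
$b_0$ by $b_0u(a)$ whenever $u(a)$ is invertible. Consequently,
\begin{equation}\label{e:criterion}
\begin{gathered}
\text{if } f(0)=(-1)^n \text{ and } \det b_0\in\cN_f,\\
\text{then } ga \text{ and } a \text{ are conjugate elements of the group }
SL_n(R).
\end{gathered}
\end{equation}
For $j\geq1$ we make a specific choice of $b_0$. Take a cyclic vector $w$ for
$a$ and put $b_0(a^iw)=(ga)^iw$ for $0\leq i<n$. Then $b_0a=gab_0$ by the
Cayley--Hamilton theorem. Since $(ga)^iw\equiv\la^ia^iw\pmod{\pi^j}$, we have
\begin{equation}\label{e:det}
\det b_0\equiv\la^{n(n-1)/2}\pmod{\pi^j}.
\end{equation}

\subsection{The choice of a fixed point}
Suppose that $j\geq1$ and $m>1$, so that $\val(\la-1)<j$. Put
\[
\gamma=\frac{\pi^j}{\la-1},\qquad \delta(T)=\gamma\,(T^2-T).
\]
Then $1\leq\val\gamma\leq j$, the polynomial $\delta$ is $\la$-invariant, and
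\begin{equation}\label{e:delta}
\delta(0)=\delta(1)=0,\qquad \delta(\la)=\pi^j\la,\qquad \delta'(1)=\gamma.
\end{equation}
We call $g$ {\em exceptional} if $m$ is even and $r$ is odd.

\begin{lem}\label{l:choice}
Let $j\geq1$ and $m>1$. If $p=2$, assume that $g$ is not exceptional. Then there
is $y\in R$ such that
\[
f=(T^m-1)^r+y\,\delta
\]
is monic of degree $n$, satisfies condition $(b)$ of Proposition $\ref{p:lift}$
with $t=1$, and has $\val f'(1)\leq j$. For this polynomial
\[
f(0)=(-1)^r,\qquad \bar f=(T^{m'}-1)^{n/m'},\qquad 1+\pi^jR\subseteq\cN_f .
\]
\end{lem}

\begin{proof}
For every $y$ the polynomial $f$ is $\la$-invariant and vanishes at $1$. If
$r\geq2$, take $y=1$. Then $n\geq4$, and \eqref{e:delta} gives
$f(\la)\equiv\pi^j\la\pmod{\pi^{2j}}$ and $f'(1)=\gamma$. If $r=1$ and
$p\nmid n$, take $y=0$; then $f'(1)=n$ is a unit.

Suppose that $r=1$ and $p\mid n$. Our assumption forces $p$ to be odd, so
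$n\geq3$ and $q\geq3$. We have
\[
f(\la)=\la^n-1+y\pi^j\la,\qquad f'(1)=n+y\gamma .
\]
Each of the inequalities $\val f(\la)>j$ and $\val f'(1)>j$ can hold for $y$ in
at most one residue class modulo $\pi$. Take $y$ in a third class.

The last assertion follows from $\bar\delta=0$ and Lemma \ref{l:norm}(a).
\end{proof}

\subsection{Reduction of Theorem \ref{t:precise} to Proposition \ref{p:lift}}

\begin{lem}\label{l:reduction}
Proposition $\ref{p:lift}$ implies Theorem $\ref{t:precise}$.
\end{lem}

\begin{proof}
By Lemma \ref{l:nonscalar} we may assume that $g$ is non-scalar. There are four
cases.

\medbreak\noindent{\em Case 1: $j=0$, or $j\geq1$ and $m=1$.}
If $q>3$, take $s\in R^\times$ with $\bar s^2\neq1$ (the given one, if there is
one), and put
\[
f=(T-s)(T-s^{-1})(T-1)^{n-2},\qquad t=s.
\]
If $q\leq3$, then $n\geq3$, and we put
\[
f=(T-1)\bigl(T^{n-1}+(-1)^n(T-1)\bigr),\qquad t=1.
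\]
In both cases $f(0)=(-1)^n$ and $f'(t)$ is a unit, so $\cN_f=R^\times$. When
$m=1$, every polynomial is $\la$-invariant. Thus Proposition \ref{p:lift} and
\eqref{e:criterion} apply, and we take $y_1=ga$, $y_2=a$. Condition (i) holds if
$q>3$.

\medbreak\noindent{\em Case 2: $j\geq1$, $m>1$, and $g$ is not exceptional.}
Take $f$ from Lemma \ref{l:choice}. Since $m$ is odd or $r$ is even, we have
$(-1)^r=(-1)^n$, and $m$ divides $n(n-1)/2$. By \eqref{e:det},
$\det b_0\in1+\pi^jR\subseteq\cN_f$. So \eqref{e:criterion} applies again, and
$y_1=ga$ satisfies (ii) by the formula for $\bar f$.

\medbreak\noindent{\em Case 3: $g$ is exceptional and $p$ is odd.}
Take $f$ from Lemma \ref{l:choice}, and write $f=(T-1)f_1$. Now $\det a=-1$.
Since $\la^{m/2}\equiv-1\pmod{\pi^j}$, formula \eqref{e:det} gives
$\det b_0\equiv-1\pmod{\pi^j}$. Hence there is $c\in R$ with
$1+cf'(1)=-(\det b_0)^{-1}$. Put
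\[
u=T(1+cf_1),\qquad b=b_0\,u(a).
\]
Then $g=[b,a]$, and $\det b=1$ by Lemma \ref{l:norm}(a). It remains to correct
the determinant of $a$.

For this we find the eigenvalues of $\bar b$. Use $w$ to identify $k^n$ with the
algebra $k[T]/(\bar f)$. Then $\bar b_0$ becomes the automorphism
$\sigma:T\mapsto\bar\la T$, and $\bar b^{\,m'}$ becomes multiplication by
$\prod_{i=1}^{m'}\sigma^i(\bar u)$. As $cf'(1)\in\pi R$, the image of $cf_1$ in
this algebra is nilpotent by Lemma \ref{l:norm}(a). The element $T^{m'}-1$ is
nilpotent too. Modulo nilpotents the product therefore equals
$\bar\la^{\,m'(m'+1)/2}$, which is $-1$ because $m'$ is even. So the eigenvalues
of $\bar b$ are roots of the separable polynomial $T^{m'}+1$. Multiplication by
$\bar\la$ permutes these roots transitively, and
$\bar a\bar b\bar a^{-1}=\bar\la^{-1}\bar b$. It follows that
\[
\chi_{\bar b}=(T^{m'}+1)^{n/m'} .
\]
The exponent $n/m'$ is odd. By Lemma \ref{l:norm}(b) there is $z\in R[b]$ with
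$\det z=-1$. Then $az\in SL_n(R)$ and $g=[b,az]$. We take $y_1=b$ and
$y_2=(az)b(az)^{-1}$, and (ii) holds.

\medbreak\noindent{\em Case 4: $g$ is exceptional and $p=2$.}
Here $n$ is even, so $R=\bZ_2$ and $n\geq4$. We take $\pi=2$. Put
$\mu=\la^{n/2}$ and $e=\val(\mu-1)$. Since $m$ does not divide $n/2$, we have
$1\leq e<j$. By \eqref{e:det}, $\det b_0$ will lie in $1+2^e\bZ_2$. In view of
\eqref{e:criterion} and Lemma \ref{l:norm}(a), it suffices to find a monic
$\la$-invariant polynomial $f$ of degree $n$ with
\begin{equation}\label{e:two}
f(0)=1,\qquad f(1)=0,\qquad \val f(\la)=j,\qquad \val f'(1)\leq e.
\end{equation}

Suppose that $e\geq2$. Then $j\leq\val(\mu^2-1)=e+1$, so $j=e+1$. Put
\[
f=(T^{n/2}-1)^2+\delta .
\]
This polynomial is $\la$-invariant because $\val\bigl(2(\mu-1)\bigr)=j$. Next,
$f(\la)=(\mu-1)^2+2^j\la$ has valuation $j$, since $2e>j$. Finally,
$f'(1)=\gamma$ has valuation at most $j-1=e$, since $\la$ is odd.

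Suppose that $e=1$. Then $\mu\equiv3\pmod4$, so $n/2$ is odd and
$\la\equiv3\pmod 4$. Hence $n\geq6$ and $\val\gamma=j-1$. Also $m=2$, because
$m$ is a power of $2$ dividing $n$. Consider the $\la$-invariant polynomials
\[
f=(T^2-1)(T^{n-2}+cT^2-1)+y\,\delta,\qquad c,y\in\{0,1\}.
\]
They satisfy $f(0)=1$, $f(1)=0$ and $f'(1)=2c+y\gamma$. If $j\geq3$, take $c=1$.
Then $\val f'(1)=1$, and by \eqref{e:delta} one of the two values of $y$ gives
$\val f(\la)=j$. If $j=2$, take $c=0$ and $y=1$. Then $\val f'(1)=1$ and
$f(\la)\equiv4\la\pmod 8$. In each case \eqref{e:two} holds.
\end{proof}


\section{Construction of regular matrices}\label{s:matrices}

This section contains the proof of Proposition \ref{p:lift}. Its statement is
invariant under conjugation of $g$ by $GL_n(R)$, so we may choose the basis of
$R^n$ freely. Write $f=(T-t)f_1$, and note that $t$ is a unit. We look for $a$
in the form
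\begin{equation}\label{e:shape}
a=\begin{pmatrix} t&\xi\\ 0&a_1\end{pmatrix},\qquad
\xi=(\xi_2,\dotsc,\xi_n)\in R^{n-1},
\end{equation}
where $a_1$ is regular and $\chi_{a_1}=f_1$. Then $\chi_a=f$ for all $\xi$, while
\[
\chi_{ga}(T)=\det(Tg^{-1}-a)
\]
is an affine-linear function of $\xi$. The matrix $\tau-\bar a$ has rank at
least $n-1$ for every $\tau\neq\bar t$. If $f'(t)$ is a unit, this also holds
for $\tau=\bar t$, and so $a$ is regular for all $\xi$.

\subsection{A lemma on pencils}
The following is a form of the Hautus test and of pole placement in linear
control theory. We call a square matrix {\em Hessenberg} if its entries below
the subdiagonal vanish.

\begin{lem}\label{l:pencil}
Let $M(T)=TB-C$, where $B$ and $C$ are $(d-1)\times d$ matrices over $R$. Assume
that $\bar B$, and $\bar M(\tau)$ for all $\tau\in k^a$, have rank $d-1$. Then
the $d$ maximal minors of $M(T)$ form a basis of $R[T]_{<d}$.
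\end{lem}

\begin{proof}
By Nakayama's lemma we may work over $k$. Constant invertible row and column
operations preserve the span of the minors, so we may assume that
$M(T)=(-w\mid T-X)$, with $X$ square. The vector $w$ is cyclic for $X$.
Otherwise some left eigenvector of $X$ over $k^a$, with eigenvalue $\tau$, would
annihilate $w$, and hence $M(\tau)$. In the basis $w,Xw,\dotsc$ the matrix $X$
is Hessenberg with ones on the subdiagonal. The minor obtained by deleting the
$i$-th column then has degree exactly $d-i$.
\end{proof}

\subsection{Proof of Proposition \ref{p:lift}(a)}
Put $H=g^{-1}$. Choose the basis so that $\bar H$ is in rational canonical form,
with the largest block first. Then $\bar H$ is Hessenberg, its subdiagonal
entries are $0$ or $1$, and $\bar H_{21}=1$ because $\bar H$ is not scalar. Let
$N\in M_n(k)$ have ones in those subdiagonal positions where $\bar H$ has zeros,
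and zeros elsewhere.

We choose rows $3,\dotsc,n$ of $a$ to be lifts of the corresponding rows of
\[
1+\bar H+N,
\]
with first entries equal to $0$. Then $\bar a_1$ is Hessenberg with ones on the
subdiagonal, whatever its first row is, so $a_1$ is regular. Lemma
\ref{l:pencil} applies to the last $n-2$ rows of $T-a_1$. Expanding $\chi_{a_1}$
along the first row, we see that this row can be chosen so that
$\chi_{a_1}=f_1$. (For $n=2$ this is obvious.) Now all of $a$ except $\xi$ is
fixed.

We claim that the matrix $M(T)$ formed by the last $n-1$ rows of $TH-a$
satisfies the hypotheses of Lemma \ref{l:pencil}. Its leading coefficient and
its value at $0$ have full rank modulo $\pi$, since $H$ and $a$ are invertible.
For $\tau\neq0,1$, the matrix $\tau\bar H-\bar a$ is Hessenberg, and each of its
subdiagonal entries is $\tau$, $\tau-1$ or $-1$. So $\bar M(\tau)$ has full
rank. For $\tau=1$, rows $3,\dotsc,n$ of $\bar H-\bar a$ are rows of the
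invertible matrix $-(1+N)$ and have first entry $0$, while row $2$ has first
entry $1$. This proves the claim. In particular, $ga$ is regular for all $\xi$.

Let $M_1,\dotsc,M_n$ be the cofactors of the first row of $TH-a$. They form a
basis of $R[T]_{<n}$. The first column of $M(0)$ is zero, so $M_2,\dotsc,M_n$
are divisible by $T$. They span a direct summand of rank $n-1$, and therefore
form a basis of $T\cdot R[T]_{<n-1}$. We have
\[
\chi_{ga}=\Phi-\sum_{i=2}^n\xi_iM_i,
\]
where $\Phi$ is independent of $\xi$, is monic of degree $n$, and has constant
term $\det(-a)=f(0)$. Thus $\Phi-f\in T\cdot R[T]_{<n-1}$, and there is a $\xi$
with $\chi_{ga}=f$. \qed

\begin{rem}
Over fields, related factorizations with prescribed eigenvalues, or with
prescribed cyclic factors, are due to Sourour \cite{So} and Lev \cite{L}.
\end{rem}

\subsection{Proof of Proposition \ref{p:lift}(b)}
Write $\la g^{-1}=1+\pi^jY$. The matrix $\bar Y$ is not scalar, so we can choose
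the basis $e_1,\dotsc,e_n$ with $Ye_1=e_2$. Let $a_1$ be the companion matrix of
$f_1$, for which the first basis vector $w$ of $R^{n-1}$ is cyclic. Define
$D_\xi,F\in R[T]_{<n}$ by
\begin{align*}
\chi_{ga}(\la T)=\det(T-a+\pi^jTY)&=f(T)+\pi^jT\,D_\xi(T),\\
f(\la T)&=f(T)+\pi^jT\,F(T).
\end{align*}
The second definition is possible because $f$ is $\la$-invariant. The equation
$\chi_{ga}=f$ is equivalent to $D_\xi=F$. Both left-hand sides have leading
coefficient $\la^n$, so $\xi\mapsto D_\xi-F$ is an affine-linear map from
$R^{n-1}$ to $R[T]_{<n-1}$.

Expanding the determinant to first order gives
\begin{equation}\label{e:first}
\bar D_\xi(T)=\tr\bigl(\bar Y\adj(T-\bar a)\bigr),
\end{equation}
where $\adj$ denotes the adjugate matrix. By \eqref{e:shape},
\[
\adj(T-a)=\begin{pmatrix} f_1(T)&\xi\adj(T-a_1)\\ 0&(T-t)\adj(T-a_1)\end{pmatrix}.
\]
The lower left block of $Y$ is $w$. So the linear part of our map reduces to
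\[
\bar\xi\longmapsto\bar\xi\adj(T-\bar a_1)\,\bar w
=\bar f_1(T)\sum_{i\geq0}\bigl(\bar\xi\,\bar a_1^{\,i}\,\bar w\bigr)T^{-i-1}.
\]
This is injective because $\bar w$ is cyclic. The linear part is therefore an
isomorphism, and there is a $\xi$ with $D_\xi=F$.

It remains to check that $\bar t-\bar a$ has rank $n-1$ when $\val f(\la t)=j$.
In this case $F(t)=f(\la t)/(\pi^jt)$ is a unit. Then \eqref{e:first} shows that
$\adj(\bar t-\bar a)\neq0$, as required. Thus $a$ is regular, and so is $ga$,
whose reduction is $\bar\la\bar a$. \qed

\medbreak

By Lemma \ref{l:reduction}, Theorems \ref{t:precise} and \ref{t:main} are now
proved.


\section{Other Chevalley groups}\label{s:chevalley}

The only result of the previous sections used here is Theorem \ref{t:precise}.

\subsection{Conventions and results}\label{ss:conv}
Let $G$ be a split, simple, simply connected group scheme over $R$, of rank $l$
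and Coxeter number $h$. Let $Z$ be its center, $A$ a split maximal torus, $W$
the Weyl group, and $U^\pm$ the unipotent radicals of two opposite Borel
subgroups containing $A$. We write $x_\beta$ for the root subgroups and
$e_\beta$ for the root vectors in $\fg=\Lie(G)(k)$. The simple roots $\alpha_i$,
fundamental weights $\vp_i$ and fundamental coweights $\vp_i^\vee$ are numbered
as in \cite{B}. The coroot and coweight lattices are $Q^\vee$ and $P^\vee$, and
$|Z|=[P^\vee:Q^\vee]$.

\begin{thm}\label{t:chev}
If $p\geq5$ and $q>89$, then every element of $G(R)$ is a commutator.
\end{thm}

\begin{thm}\label{t:square}
If $p>\max(3,l+1)$ and $q\equiv1\pmod{2h}$, then there is a conjugacy class $C$
in $G(R)$ such that $C=C^{-1}$ and $C\cdot C=G(R)$.
\end{thm}

In type $A$, Theorem \ref{t:chev} is contained in Theorem \ref{t:main}. So for
both theorems we may assume from now on that $p\geq5$ and $p\nmid|Z|$. We use
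the standard facts that the Lie algebra $\fg$ is then simple, and that $G(k)$ is
perfect and is simple modulo its center $Z(k)$. The maps $G(R)\to G(k)$ and
$Z(R)\to Z(k)$ are surjective by smoothness.

We also use a special case of the Gauss decomposition with prescribed semisimple
part, due to Ellers and Gordeev \cite{EG,CEG}: {\em every noncentral element of
$G(k)$ is conjugate to an element of $U^-(k)U^+(k)$.} It follows that every
element of $G(R)$ is conjugate to an element
\begin{equation}\label{e:EG}
xg,\qquad\text{where } x\in Z(R) \text{ and } \bar g\in U^-(k)U^+(k).
\end{equation}

\subsection{Gauss decomposition over $R$}
Let $L\supseteq A$ be a standard Levi subgroup, and let $V^\pm\subseteq U^\pm$
be the unipotent radicals of the two corresponding parabolic subgroups. The
derived group $L'$ of $L$ is simply connected. The next lemma is well known.

\begin{lem}\label{l:absorb}
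Let $y\in L(R)$, and let $V$ be $V^+$ or $V^-$. If $\Ad\bar y$ has no eigenvalue
$1$ on $\Lie(V)(k)$, then every element of $V(R)y=yV(R)$ is conjugate to $y$.
\end{lem}

\begin{proof}
The group $V(R)$ has an $L(R)$-stable central series whose quotients are graded
pieces of $\Lie(V)(R)$. The operator $1-\Ad y$ is invertible on each of them.
Hence $v\mapsto vyv^{-1}y^{-1}$ is a bijection of $V(R)$.
\end{proof}

\begin{lem}\label{l:gauss}
Let $L$ be obtained by deleting the node $i$ of the Dynkin diagram, and assume
that $\langle\vp_i,\beta^\vee\rangle<p$ for all roots $\beta$. Let $g\in G(R)$
with $\bar g\in U^-(k)U^+(k)$. Then $g$ is conjugate to an element $v^-g_1v^+$,
where $v^\pm\in V^\pm(R)$, $g_1\in L'(R)$ and $\bar g_1\in U^-(k)U^+(k)$.
\end{lem}

\begin{proof}
Let $\Delta$ be the regular function on $G$ with $\Delta(u^-au^+)=\vp_i(a)$ on
$U^-AU^+$. It is a highest weight matrix coefficient, invariant under $V^-L'$ on
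the left and under $L'V^+$ on the right. Its differential at $1$ sends $X\in\fg$
to $\vp_i(X_0)$, where $X_0$ is the component of $X$ in $\Lie(A)$. The big cell
is open, so $g=v^-g_1v^+$ with $g_1\in L(R)$ and $\bar g_1\in U^-(k)U^+(k)$.
Moreover $g_1\in L'(R)$ if and only if $\Delta(g)=1$. We must achieve this
equality by conjugation, keeping $\bar g$ in $U^-(k)U^+(k)$. For a root $\beta$,
consider the polynomial
\[
\phi_\beta(c)=\Delta\bigl(x_\beta(c)\,g\,x_\beta(-c)\bigr)-1\in R[c].
\]

Suppose first that $\bar g=1$. We may assume $g\neq1$. Let $j$ be maximal with
$g\equiv1\pmod{\pi^j}$. Then $g$ modulo $\pi^{j+1}$ corresponds to a nonzero
$Y\in\fg$. The operator $\Ad x_\beta(c)$ is a polynomial in $c$ of degree at
most $3$ with linear coefficient $\operatorname{ad}e_\beta$, and $q\geq5$. So
the span of the $G(k)$-orbit of $Y$ is an ideal, and hence equals $\fg$. After
conjugating $g$, we may assume that the coefficient $\eta$ of $e_{-\alpha_i}$ in
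$Y$ is nonzero. The polynomial $\pi^{-j}\phi_{\alpha_i}$ lies in $R[c]$ and
reduces to $\vp_i(Y_0)\pm\eta c$. By Hensel's lemma it has a root in $R$, which
gives the required conjugate.

Now suppose that $\bar g\neq1$. Then $\bar g$ is not central. The groups
$V^+(k)$ and $V^-(k)$ together generate a noncentral normal subgroup of $G(k)$,
which must be $G(k)$ itself. If $\bar v^-=\bar v^+=1$, we conjugate $g$ by an
element of $V^+(R)$ or $V^-(R)$ whose reduction does not commute with $\bar g$.
This leaves $\bar g_1$ unchanged and makes one of $\bar v^\pm$ nontrivial. By
symmetry we may assume that $\bar v^-\neq1$.

Write $\bar v^-=\prod x_{-\beta}(c_\beta)$, the product being over the roots of
$V^+$. Choose $\beta$ of minimal height with $c_\beta\neq0$, and put
$X=\Ad(\bar v^-)^{-1}e_\beta$. By minimality, $X_0=\pm c_\beta\beta^\vee$. The
invariance properties of $\Delta$ give
\[
\bar\phi_\beta(0)=0,\qquad
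\bar\phi_\beta'(0)=\vp_i(X_0)=\pm c_\beta\langle\vp_i,\beta^\vee\rangle\neq0 .
\]
So $\phi_\beta$ has a root $c\in\pi R$, and conjugation by $x_\beta(c)$ does not
change $\bar g$.
\end{proof}

\subsection{Proof of Theorem \ref{t:chev}}
We may assume that $G$ is not of type $A$. Choose the node $i$ as follows.
\[
\begin{array}{l|c|l}
G & i & L'\\ \hline
B_l & l-1 & SL_{l-1}\times SL_2\\
C_l,\ l\text{ even} & l & SL_l\\
C_l,\ l\text{ odd} & l-1 & SL_{l-1}\times SL_2\\
D_l,\ l\text{ even} & l-2 & SL_{l-2}\times SL_2\times SL_2\\
D_l,\ l\text{ odd} & l-3 & SL_{l-3}\times SL_4
\end{array}
\qquad
\begin{array}{l|c|l}
G & i & L'\\ \hline
E_6 & 2 & SL_6\\
E_7 & 3 & SL_2\times SL_6\\
E_8 & 2 & SL_8\\
F_4 & 2 & SL_2\times SL_3\\
G_2 & 2 & SL_2
\end{array}
\]
The tables of \cite{B} give the following properties, in which $\beta$ is any
root of $V^+$.
\begin{enumerate}[(1)]
\item The weight $\vp_i$ lies in the root lattice, so $Z\subseteq L'$. Also
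$4\vp_i^\vee\in Q^\vee$.
\item We have $\langle\vp_i,\beta^\vee\rangle\leq4$ and
$1\leq\langle\beta,\vp_i^\vee\rangle\leq d$, where $d=2$ in types $B$, $C$, $D$,
$E_6$, and $d=3$ otherwise.
\item If $\theta$ is a sum of simple coroots of $L'$, at most one from each
factor, then $|\langle\beta,\theta\rangle|\leq3$.
\end{enumerate}
For (3), note that a factor consisting of long roots contributes at most $1$.
There is at most one factor consisting of short roots. It contributes at most
$2$ in types $B$, $C$, $F_4$, and at most $3$ in type $G_2$.

By \eqref{e:EG} and Lemma \ref{l:gauss}, it suffices to treat an element
$v^-(xg_1)v^+$ with $x\in Z(R)$ and $g_1$ as in that lemma. Let $o$ be the order
of $x$. We have $xg_1\in L'(R)$ by (1). If a component of $\bar g_1$ is scalar,
it equals $1$, because $A\cap U^-U^+=\{1\}$. So each component of
$\bar x\bar g_1$ is either non-scalar or a scalar of order dividing $o$.

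Choose $s\in R^\times$ such that $\bar s$ generates $k^\times$, and apply
Theorem \ref{t:precise} to each factor of $L'$. We obtain $xg_1=y_1y_2^{-1}$,
with $y_1$ and $y_2$ conjugate in $L'(R)$. The semisimple part of $\bar y_1$ is
conjugate in $L'(k^a)$ to $\tau\cdot\theta(\bar s)$, where $\theta$ is as in (3)
and $\tau\in A(k^a)$ satisfies $\tau^{2o}=1$.

The element $z=(4\vp_i^\vee)(s)$ is central in $L(R)$. The eigenvalues of
$\Ad(\bar y_1\bar z)$ on $\Lie(V^+)$ are the numbers
\[
\beta(\tau)\,\bar s^{\,e(\beta)},\qquad\text{where }
e(\beta)=4\langle\beta,\vp_i^\vee\rangle+\langle\beta,\theta\rangle,
\]
and those on $\Lie(V^-)$ are their inverses. By (2) and (3) we have
$1\leq e(\beta)\leq4d+3$. If $d=2$ then $o\leq4$, and if $d=3$ then $o\leq2$.
Hence
\[
0<2o\,e(\beta)\leq88<q-1,
\]
so none of these eigenvalues equals $1$. By Lemma \ref{l:absorb}, the two
factors in
\[
v^-(xg_1)v^+=\bigl(v^-y_1z\bigr)\cdot\bigl((y_2z)^{-1}v^+\bigr)
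\]
are conjugate to $y_1z$ and $(y_2z)^{-1}$ respectively. Since $y_1z$ and $y_2z$
are conjugate, the product is a commutator. \qed

\subsection{Proof of Theorem \ref{t:square}}
We first construct an element $u\in A(R)$ which is conjugate to $xu$ for all
$x\in Z(R)$. We adapt the argument of \cite[\S5.3]{BS}, attributed there to
Kottwitz and Serre. Let $\zeta\in R$ be a primitive $2h$-th root of unity. The
homomorphism
\[
\operatorname{Exp}:\tfrac1{2h}Q^\vee\longrightarrow A(R),\qquad
\nu\longmapsto(2h\nu)(\zeta),
\]
is $W$-equivariant and has kernel $Q^\vee$. Let $\rho^\vee$ be half the sum of
the positive coroots, and put $u=\operatorname{Exp}(\rho^\vee/h)$.

All affine simple roots take the value $1/h$ at $\rho^\vee/h$. So this point is
fixed by the stabilizer of the fundamental alcove in $P^\vee\rtimes W$. That
stabilizer maps onto $P^\vee/Q^\vee$ \cite[Ch.~VI, \S2]{B}. Thus for every
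$\nu\in P^\vee$ there is $w\in W$ with
\[
w(\rho^\vee/h)\equiv\rho^\vee/h+\nu\pmod{Q^\vee}.
\]
In particular $P^\vee\subseteq\frac1{2h}Q^\vee$. The group
$\operatorname{Exp}(P^\vee)$ is central and has order $|Z|$, so it equals
$Z(R)$. Hence the conjugacy class $C$ of $u$ in $G(R)$ contains $xu$ for all
$x\in Z(R)$. It also contains $u^{-1}$, since the longest element of $W$ sends
$\rho^\vee$ to $-\rho^\vee$. For every root $\beta$ we have
$\beta(\bar u)=\bar\zeta^{\,2\operatorname{ht}\beta}\neq1$.

Now consider an element $xg$ as in \eqref{e:EG}. Since $p>l+1$, the prime $p$
does not divide the order of the center of any simple factor of any $L'$. Every
irreducible root system has a node $i$ with
$\langle\vp_i,\beta^\vee\rangle\leq4$ for all $\beta$. We can therefore apply
Lemma \ref{l:gauss} to $G$, then to the simple factors of $L'$, and so on. As
$L'$ normalizes $V^\pm$, induction on the rank shows that $g$ is conjugate to an
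element $v^-v^+$ with $v^\pm\in U^\pm(R)$. Then $xg$ is conjugate to
\[
(v^-\,xu)\cdot(u^{-1}v^+),
\]
and both factors lie in $C$ by Lemma \ref{l:absorb} with $L=A$. \qed


\end{document}
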